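\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\bf Proof:}\ }
\newcommand{\qed}{\hfill$\diamond$\par\medskip}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\HH}{\mathfrak H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}

\title{Superspecial curves of genus four of Mumford type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

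\section{Introduction}

Let $C$ be a smooth projective curve of genus $g$ over an algebraically
closed field of characteristic $p>0$. The curve $C$ is {\em superspecial}
if its Jacobian is isomorphic, without polarization, to a product of
supersingular elliptic curves. Superspecial curves of genus $2$ exist for
every $p\ge5$ (\cite{IKO}), and superspecial curves of genus $3$ for every
$p\ge3$ (\cite{O2}, thm.~5.12). In these genera every indecomposable
principally polarized abelian variety is a Jacobian. This fails for $g=4$,
and the question of Ekedahl (\cite{Ek}), for which $p$ there is a
superspecial curve of genus $4$, is still open.

There is no such curve for $p=7$ (\cite{KH}). Computer searches have found
one for all $7<p<20000$ (\cite{KHH}), and this range has been extended in
\cite{Oh}. For infinite sets of primes, the results known to us come from
reducing a fixed curve with many automorphisms. Kudo (\cite{Ku}) treats in
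this way $p\equiv2\pmod3$, $p$ odd. The curves $y^2=x^{10}+1$ and
$y^2=x^9+x$ are superspecial for $p\equiv9\pmod{10}$ and for
$p\equiv9,15\pmod{16}$, respectively (\cite{Va}). Together these primes
have density $23/32$. Each of these criteria requires that $p$ does not
split completely in a certain CM field.

Here we answer the question for two further sets of primes, which are
defined by complete splitting in a totally real field.

\begin{thm}\label{main}
Let $p$ be a prime such that $p\equiv\pm1\pmod7$ or $p\equiv\pm1\pmod9$.
Then there exists a superspecial curve of genus $4$ in characteristic $p$.

If $p\equiv\pm1\pmod7$ and $p\ne13$, then the curve can be taken to be
hyperelliptic, and it has a model over $\F_{p^2}$ with $p^2+8p+1$ rational
points.
\end{thm}

\begin{cor}\label{density}
The primes $p$ for which a superspecial curve of genus $4$ exists contain a
set of density $7/8$. They include all $p\equiv1\pmod9$.
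\end{cor}

Automorphisms play no role in the construction, and the number of curves
that it gives grows linearly with $p$.

\begin{thm}\label{count}
There is a constant $c$ with the following properties.

\noindent i) For every prime $p\equiv\pm1\pmod7$ there are at least
$p/84-c$ isomorphism classes of superspecial hyperelliptic curves of genus
$4$ in characteristic $p$ whose automorphism group has order $2$.

\noindent ii) For every prime $p\equiv\pm1\pmod9$ there are at least
$p/36-c$ isomorphism classes of superspecial curves of genus $4$ in
characteristic $p$ whose automorphism group is trivial.
\end{thm}

These results fall short of a complete answer to Ekedahl's question: the
method gives nothing for the remaining primes (cf.\ remark \ref{inert}).

Our curves lie on the reductions of two Shimura curves of Mumford type
(\cite{Mu}), which Bouchet, Hanselman, Pieper and Schiavone (\cite{BHPS})
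have recently shown to be contained in the Torelli locus. On the reduction
at a split prime every point is either ordinary or superspecial. The number
of superspecial points is proportional to $p-1$, while theta constants bound
the number of decomposable points independently of $p$. Comparing these two
kinds of points is the classical strategy in low genus (\cite{IKO},
\cite{O2}). The Newton polygons of abelian varieties of Mumford type were
studied by Noot (\cite{No}) and by Sheng and Zuo (\cite{SZ}), who also give
a mass formula. Proposition \ref{mass} is a statement of the same kind, and
we prove it in the form that we need.

Section 1 fixes the notation and bounds the number of decomposable fibres
in a complete family of Jacobians of dimension $4$. Section 2 describes the
two Shimura curves and their integral models. In section 3 we count the
superspecial points, and in section 4 we prove the results stated above.

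\section{Notation and conventions}\label{notation}

We denote by $k$ an algebraic closure of $\F_p$, where $p\ge5$, and by $W$
its ring of Witt vectors. A principally polarized abelian variety is
{\em decomposable} if it is a product of two such varieties of positive
dimension. We write $\cA_4$ for the coarse moduli scheme of principally
polarized abelian fourfolds, and $\cA_{4,24}$ for the fine moduli scheme
over $\Z[1/6]$ of those with a level $24$ structure.

The {\em closed Torelli locus} $\cT\subset\cA_{4,24}$ consists of the
Jacobians of stable curves of compact type. It is closed, because the
Torelli map on curves of compact type is proper. An indecomposable
geometric point of $\cT$ is the Jacobian of a smooth curve.

Let $\pi:A\to X$ be a family of abelian fourfolds. We denote by
$\omega=\pi_*\Omega^1_{A/X}\subset H^1_{dR}(A/X)$ the Hodge bundle and set
$\lambda=\det\omega$. In characteristic $p$ we denote by
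$\omega^c\subset H^1_{dR}(A/X)$ the conjugate filtration, which is the
kernel of the Verschiebung. The Verschiebung induces an isomorphism
$H^1_{dR}(A/X)/\omega^c\cong\omega^{(p)}$. The determinant of the composite
\begin{equation}\label{hasse}
\omega\longrightarrow H^1_{dR}(A/X)/\omega^c\cong\omega^{(p)}
\end{equation}
is the {\em Hasse invariant}, a section of $\lambda^{p-1}$. The $a$-number
of a fibre $A_x$ is $\dim(\omega_x\cap\omega^c_x)$. It is $0$ exactly when
$A_x$ is ordinary, and by \cite{O1} it is $4$ exactly when $A_x$ is
superspecial.

The universal family over $\cA_{4,24}$ has $136$ even symmetric theta
divisors. Restricting their equations to the zero section gives the even
{\em theta constants} $\theta_m$. Each $\theta_m$ is a section of a line
bundle whose eighth power is $\lambda^4$ (\cite{FC}, thm.~I.5.1). So on a
complete curve it either vanishes identically or has $\frac12\deg\lambda$
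zeros, counted with multiplicity.

\begin{lem}\label{thetas}
Let $A$ be a principally polarized abelian fourfold over an algebraically
closed field of characteristic $\ne2$.

\noindent i) If $A$ is decomposable, then at least $28$ even theta constants
vanish.

\noindent ii) If $A$ is the Jacobian of a smooth curve, then at most $10$
vanish.
\end{lem}
\proof
On a product, the characteristics that are odd on both factors are even,
and their theta constants vanish. There are $1\cdot28$ of them if the
factors have dimensions $1$ and $3$, and $6\cdot6$ if both factors are
surfaces. This proves i).

If $A$ is the Jacobian of $C$, the vanishing even theta constants correspond
to the theta characteristics $L$ with $h^0(L)=2$. If $C$ is hyperelliptic,
these are the bundles $g^1_2+w$, where $w$ is one of the $10$ Weierstrass
points. Otherwise $L$ is cut out by a ruling of the quadric containing the
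canonical curve. Since $L^2=K_C$, the quadric is a cone and $L$ is unique.
\qed

\begin{prop}\label{dec}
Let $X$ be a smooth connected projective curve over $k$, and let
$X\to\cA_{4,24}$ be a morphism with image in $\cT$. Assume that the
geometric generic fibre of the corresponding family is indecomposable. Then
at most $\frac72\deg\lambda$ points of $X$ have a decomposable fibre.
\end{prop}
\proof
Let $r$ be the number of even theta constants that vanish identically on
$X$. By lemma \ref{thetas}, ii), we have $r\le10$. The other theta constants
have altogether $\frac12(136-r)\deg\lambda$ zeros. By lemma \ref{thetas},
i), at least $28-r$ of them vanish at each point with decomposable fibre.
Hence the number of these points is at most
$$\frac{136-r}{2(28-r)}\,\deg\lambda\ \le\ \frac{126}{36}\,\deg\lambda
\ =\ \frac72\deg\lambda .$$
\qed

\section{The set-up}\label{setup}

From now on $n$ is $7$ or $9$, and $K=\Q(\cos\frac{2\pi}{n})$. This is a
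cyclic cubic field, and a prime $p$ splits completely in $K$ if and only if
$p\equiv\pm1\pmod n$. Let $B$ be the quaternion algebra over $K$ that is
ramified exactly at two of the real places. Let $\cO$ be a maximal order of
$B$, and let $\cO^1$ be its group of units of reduced norm $1$. By
\cite{Ta}, the group $\Delta=\cO^1/\pm1$ acts on the upper half plane $\HH$
as the triangle group of signature $(2,3,n)$. We set
$$\mu_n=1-\frac12-\frac13-\frac1n,\qquad\mbox{so that}\quad
\mu_7=\frac1{42},\quad \mu_9=\frac1{18}.$$

We recall the construction of \cite{Mu}. The corestriction of $B$ to $\Q$ is
a matrix algebra. Therefore the group of elements of norm $1$ of $B$,
regarded as an algebraic group over $\Q$, acts on a rational vector space
$V$ of dimension $8$. Over $\overline\Q$ this is the representation
$V_1\otimes V_2\otimes V_3$ of $\SL_2^3$, and it preserves an alternating
form $\psi$. We denote by $G'$ the image of this group in $\Sp(V)$, and by
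$G$ the product of $G'$ with the scalars.

We number the factors so that $V_1$ corresponds to the split real place.
Each $\tau\in\HH$ gives a complex structure on $V_1$, and hence a Hodge
structure on $V$ polarized by $\psi$. This defines a Shimura datum of Hodge
type with group $G$ and reflex field $K$. A lattice $\Lambda\subset V$ on
which $\psi$ is unimodular gives a family $A_\tau$, $\tau\in\HH$, of
principally polarized abelian fourfolds. For very general $\tau$ the Hodge
group of $A_\tau$ is $G'$.

We use the main theorem of \cite{BHPS} in the following form.

\begin{thm}[Bouchet, Hanselman, Pieper, Schiavone]\label{bhps}
For $n=7,9$, and for a suitable scaling of $\psi$, there is a unimodular
lattice $\Lambda\subset V$, stable under $\cO^1$, such that $A_\tau$ is the
Jacobian of a smooth curve for all $\tau$ outside finitely many
$\Delta$-orbits. The general such curve is hyperelliptic for $n=7$, and is
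not hyperelliptic for $n=9$.
\end{thm}

Indeed, \cite{BHPS} gives the equations of two one-parameter families of
curves, and proves that their Jacobians form families of Mumford type over
the orbifold $\Delta\backslash\HH$. The lattice $\Lambda$ is the first
homology group of a fibre. (The case $n=9$ contradicts the non-existence
statement of the earlier preprint \cite{NE}. We rely on \cite{BHPS}.)

The stabilizer in $\Sp(\Lambda)$ of the copy of $\HH$ in the Siegel space
acts on $\HH$ as a Fuchsian group containing $\Delta$. This Fuchsian group
is $\Delta$ itself. In fact, the only value below $1/24$ taken by minus the
Euler characteristic of a compact hyperbolic orbifold curve is $1/42$, and
$\mu_9/\mu_7$ is not an integer.

Let $\Gamma\subset G'(\Q)$ be the subgroup of the elements that preserve
$\Lambda$ and are trivial modulo $24$. It acts freely on $\HH$, as a
subgroup of $\Delta$ of some finite index $d$. The compact curve
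$X_\C=\Gamma\backslash\HH$ is a connected component of the Shimura variety
of $G$ of principal level $24$, and it has a finite map to $\cA_{4,24}$. We
put $\kappa=\deg K_{X_\C}$.

On $\HH$ the Hodge bundle is, equivariantly, the tensor product of a line
bundle whose square is $K_\HH$ with the constant bundle
$(V_2\otimes V_3)^\vee$. The latter has rank $4$ and trivial determinant.
Thus
\begin{equation}\label{degrees}
\kappa=d\mu_n,\qquad \deg\lambda=2\kappa .
\end{equation}

In the rest of this section and in the next one we assume that
$p\equiv\pm1\pmod n$; in particular $p\ge13$. We identify $\C$ with an
algebraic closure of $W[1/p]$.

\begin{lem}\label{lattice}
There are free $\Z_p$-modules $M_1,M_2,M_3$ of rank $2$ such that
$$\Lambda\otimes\Z_p=M_1\otimes M_2\otimes M_3,$$
and such that the closure $\cG$ of $G$ in $\GL(\Lambda\otimes\Z_p)$ is the
image of $\prod_i\GL(M_i)$. In particular $\cG$ is split reductive. Up to
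conjugation, the Hodge cocharacter comes from a cocharacter of $\GL(M_1)$
defined over $\Z_p$.
\end{lem}
\proof
Since $p$ splits in $K$ and $B$ is unramified at the finite places, we have
$\cO\otimes\Z_p\cong \mathrm{Mat}_2(\Z_p)^3$. Moreover $V\otimes\Q_p$ is the
tensor product of the three standard representations.

By strong approximation $\cO^1$ is dense in $\SL_2(\Z_p)^3$, so this group
preserves $\Lambda\otimes\Z_p$. It also preserves $(\Z_p^2)^{\otimes3}$, and
it acts irreducibly on the reduction of this lattice modulo $p$. Hence the
two lattices are homothetic. The remaining assertions follow from the
definitions of $G$ and of the Hodge structures on $V$.
\qed

\begin{prop}\label{model}
The curve $X_\C$ and its map to $\cA_{4,24}$ extend to a smooth projective
curve $\cX$ over $W$ and to a morphism $\cX\to\cA_{4,24}$ with image in
$\cT$. The special fibre $X$ of $\cX$ is connected, and the geometric
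generic fibre of the family over $X$ is indecomposable.
\end{prop}
\proof
By lemma \ref{lattice} the level is hyperspecial at $p$. By \cite{Ki},
thm.~2.3.8, a Shimura variety of Hodge type with hyperspecial level at an
odd prime has a smooth integral canonical model, which maps to the integral
Siegel moduli space. By \cite{MP}, cor.~4.1.7, this model is projective if
the adjoint group is anisotropic over $\Q$. This is the case here, because
$B$ is a division algebra.

Let $\cX$ be the connected component over $W$ with complex fibre $X_\C$. It
is smooth and proper, so its special fibre is connected. By theorem
\ref{bhps} a dense subset of $\cX$ maps to the closed set $\cT$, and
therefore all of $\cX$ does.

Let $\ell\ne p$ be a prime. The $\ell$-adic Tate modules of the family form
a lisse sheaf on $\cX$, and the specialization map
$\pi_1(X_\C)\to\pi_1(X)$ of \'etale fundamental groups is surjective. So the
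monodromy group over $X$ is the closure of $\Gamma$ in
$\GL(\Lambda\otimes\Z_\ell)$. Each of its open subgroups is Zariski dense in
$G'$, and hence acts absolutely irreducibly.

An endomorphism of the geometric generic fibre over $X$ commutes with an
open subgroup of the monodromy group, so it is a scalar. In particular there
is no non-trivial idempotent, and this fibre is indecomposable.
\qed

\section{The superspecial points}\label{superspecial}

Let $A\to X$ be the family over the special fibre of $\cX$. By flatness, the
equalities (\ref{degrees}) hold on $X$.

We need the following theorem of C.~Zhang (\cite{Zh}). On the special fibre
of the integral canonical model of a Shimura variety of Hodge type, the
bundle $H^1_{dR}$, with its two filtrations and the Cartier isomorphisms,
comes from a $\cG_{\F_p}$-zip whose type is the Hodge cocharacter. Moreover,
the classifying morphism to the stack of such zips is smooth.

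Let us spell out what this gives. Let $P_+$ and $P_-$ be the two opposite
parabolic subgroups defined by the cocharacter. The bundle $H^1_{dR}$ is
associated to a $\cG_k$-torsor. The Hodge filtration comes from a reduction
of this torsor to $P_+$, and the conjugate filtration from a reduction to
the Frobenius twist $P_-^{(p)}$. The stack of zips is a quotient of $\cG_k$
by a smooth group, and over a point $g\in\cG_k$ the two filtrations are the
standard one for $P_+$ and the translate by $g$ of the standard one for
$P_-^{(p)}$.

\begin{prop}\label{mass}
Every fibre of $A\to X$ is either ordinary or superspecial. The number of
points of $X$ with superspecial fibre is $\frac12(p-1)\kappa$.
\end{prop}
\proof
By lemma \ref{lattice}, $P_+$ and $P_-$ are the stabilizers of two lines in
the first tensor factor, and they are defined over $\F_p$. So
$P_-^{(p)}=P_-$. It follows that, \'etale locally on $X$, there are bundles
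$N_1,N_2,N_3$ of rank $2$ and line subbundles $L,L'\subset N_1$ such that
$$H^1_{dR}(A/X)=N_1\otimes N_2\otimes N_3,$$
$$\omega=L\otimes N_2\otimes N_3,\qquad
\omega^c=L'\otimes N_2\otimes N_3 .$$
Hence the $a$-number is $0$ where $L\ne L'$, and it is $4$ where $L=L'$.
This proves the first assertion.

Let $h$ be a local equation for the map $L\to N_1/L'$. On the atlas $\cG_k$
of the stack of zips, $L$ is a constant line and $L'$ is the translate of a
constant line by $g$. The orbit map $\cG_k\to\mathbf P^1$ is smooth, so the
condition $L=L'$ defines a smooth divisor in $\cG_k$. Since the classifying
morphism is smooth, $h$ is not identically zero on $X$ and all its zeros are
simple.

The first arrow in (\ref{hasse}) is the tensor product of $L\to N_1/L'$ with
the identity of $N_2\otimes N_3$. Therefore the Hasse invariant is locally
$h^4$ times a unit. It vanishes to order exactly $4$ at the superspecial
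points, and nowhere else. By (\ref{degrees}), the number of these points is
$$\tfrac14(p-1)\deg\lambda=\tfrac12(p-1)\kappa .$$
\qed

\begin{rem}\label{inert}{\rm
The splitting of $p$ is essential. If $p$ is inert in $K$, then Frobenius
permutes the three tensor factors cyclically. The two filtrations then come
from lines in different factors, so they meet in a space of dimension $2$,
and no fibre is superspecial.}
\end{rem}

\section{Proofs of the main results}\label{proofs}

\noindent{\bf Proof of theorem \ref{main}:}
Choose $n\in\{7,9\}$ with $p\equiv\pm1\pmod n$, and let $X$ be as in
proposition \ref{model}. By proposition \ref{dec} and (\ref{degrees}), at
most $7\kappa$ points of $X$ have a decomposable fibre. By proposition
\ref{mass}, there are therefore at least
$$\frac{p-1}{2}\,\kappa-7\kappa=\frac{p-15}{2}\,\kappa$$
points $x\in X$ such that $A_x$ is superspecial and indecomposable. Since
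$X$ maps to $\cT$, such an $A_x$ is the Jacobian of a smooth superspecial
curve $C$ of genus $4$.

This proves the first assertion for $p\ge17$. The only other prime that
satisfies one of the congruences is $p=13$, which is covered by \cite{KHH}.

Assume now that $n=7$ and $p\ne13$, and let $x$ and $C$ be as above. The
point $x$ has infinitely many lifts to $\cX(W)$. By theorem \ref{bhps}, one
of them has as geometric generic fibre the Jacobian of a smooth
hyperelliptic curve. The stable reduction of that curve has Jacobian $A_x$,
so it is smooth, and it is isomorphic to $C$ by the Torelli theorem. Hence
$C$ is hyperelliptic.

By \cite{Ek}, a superspecial curve has a model over $\F_{p^2}$ such that
Frobenius acts on the Jacobian as $p$ or as $-p$. Twisting by the
hyperelliptic involution changes this sign. So $C$ has a model on which
Frobenius acts as $-p$, and this model has $p^2+1+8p$ rational points.
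\qed

\noindent{\bf Proof of corollary \ref{density}:}
Let $p>7$ be a prime that is covered neither by theorem \ref{main} nor by
the results of \cite{Ku} and \cite{Va} quoted in the introduction. Then
$$p\equiv4,7\ (\mathrm{mod}\ 9),\quad p\not\equiv\pm1\ (\mathrm{mod}\ 7),
\quad p\not\equiv4\ (\mathrm{mod}\ 5),\quad
p\not\equiv9,15\ (\mathrm{mod}\ 16).$$
By Dirichlet's theorem these primes have density
$\frac13\cdot\frac23\cdot\frac34\cdot\frac34=\frac18$.
\qed

\noindent{\bf Proof of theorem \ref{count}:}
We first work over $\C$. Let $\tau\in\HH$ be very general. The Hodge group
$G'$ of $A_\tau$ acts absolutely irreducibly on $V$, so the automorphism
group of $A_\tau$ is $\{\pm1\}$.

An isomorphism $A_\tau\cong A_{\tau'}$ is given by an element of
$\Sp(\Lambda)$. This element conjugates $G'$ onto the Hodge group of
$A_{\tau'}$, which is contained in $G'$. So it normalizes $G'$, and thus it
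stabilizes $\HH$. By section \ref{setup}, $\tau'$ lies in $\Delta\tau$.
Hence the map $X_\C\to\cA_4$ has degree $d$ onto its image.

It follows that there is a dense open subset $U\subset X_\C$ with the
following properties:

\smallskip
\noindent a) the fibres of $U\to\cA_4$ have at most $d$ points;

\noindent b) every point of $U$ gives the Jacobian of a smooth curve, whose
automorphism group has order $2$ if $n=7$ and is trivial if $n=9$;

\noindent c) if $n=7$, these curves are hyperelliptic.
\smallskip

\noindent For b) we use theorem \ref{bhps} and the Torelli theorem.

The curve $X_\C$ and its map to $\cA_{4,24}$ are defined over a number field
$F$, and we may assume that $U$ is as well. Spread them out over
$\cO_F[1/M]$. If $M$ is divisible enough, then the curve is smooth and
proper, the complement of $U$ is finite and flat of some degree $e$, and a),
b), c) hold in every geometric fibre. We also take $M$ divisible by the
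discriminant of $F$.

Let $p\equiv\pm1\pmod n$ be a prime that does not divide $M$. A curve of
genus at least $2$ has at most one smooth proper model over $W$, and
$\cA_{4,24}$ is separated. So the base change of our model to $W$ coincides
with $\cX\to\cA_{4,24}$. By proposition \ref{mass}, the special fibre of $U$
contains at least $\frac12(p-1)\kappa-e$ superspecial points. By a) and
(\ref{degrees}), they give at least
$$\frac{(p-1)\mu_n}{2}-\frac ed$$
isomorphism classes of curves satisfying b) and c). Since $\mu_7/2=1/84$ and
$\mu_9/2=1/36$, the theorem follows, after enlarging $c$ to account for the
primes that divide $M$.
\qed

\end{document}
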